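# Randomized Online Makespan Scheduling Below 1.9

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study randomized online makespan scheduling on identical parallel machines. For a large number $m$ of machines, the best known competitive ratio has been $1.916$ since 2002, only slightly below the best published deterministic ratio of $1.9201$. We give a randomized algorithm with ratio $1.89375$ for every $m\ge 2000$. This is within $0.007$ of the best known lower bound for deterministic algorithms.

The algorithm tosses a single biased coin. It then follows either Graham's List Scheduling or a second schedule, whose permitted makespan grows with the imbalance of the list schedule. We prove that the second schedule is short whenever the list schedule is long.

**Keywords:** online scheduling, makespan, randomized algorithms

## 1 Introduction

In *online makespan scheduling*, jobs with processing times $p_1,p_2,\dots$ arrive one by one. Each must be placed irrevocably on one of $m$ identical machines before the next is seen, and the goal is to minimize the largest machine load. Graham [7] showed in 1966 that always choosing a least loaded machine is $(2-\frac1m)$-competitive. The optimal ratio for large $m$ is still unknown.

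Ergen [5] recently extended the problem to $K$ scenarios. Among the open questions in [5] is the behavior of the competitive ratio for general processing times as $m$ grows, and the unresolved case $K=1$ is named as the obstacle. That case is the classical problem, and it is the subject of this paper.

The gap in our knowledge is widest for randomized algorithms. Their lower bound is about $1.58$, but randomization has so far improved the upper bound by only $0.004$, from $1.9201$ [6] to $1.916$ [2]. Recent accounts of the problem still list these two ratios as the best known [9].

### 1.1 Our Contribution

Our main result is the following. Table 1 compares it with the known bounds.

**Theorem 1.** *For every $m\ge 2000$, there is a randomized $1.89375$-competitive algorithm for online makespan scheduling on $m$ identical machines. It runs in polynomial time and makes one random choice between two deterministic schedules.*

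| | lower bound | previous upper bound | this paper |
|---|---|---|---|
| deterministic | $1.887111$ [14] | $1.9201$ [6] | |
| randomized | $\approx 1.58$ [4, 13] | $1.916$ [2] | $\mathbf{1.89375}$ |

*Table 1: Competitive ratios for many machines.*

The difficult inputs contain a long run of similar large jobs. An algorithm that spreads these jobs evenly ends with a flat schedule and is then hurt by one very large job. An algorithm that stacks them is expensive in the middle of the run. At that moment, however, the list schedule still has many lightly loaded machines and is therefore cheap. We let a second schedule spend exactly this saving, which leads to a deterministic statement.

**Theorem 2.** *Let $m\ge2000$. There is a deterministic online algorithm whose makespan on every instance is at most*
$$2.43\cdot\mathrm{OPT}-0.6\cdot Y,$$
*where $Y$ is the average final load of the $\lceil 20m/81\rceil$ least loaded machines in the list schedule of that instance.*

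For example, if the list schedule ends flat at height $\mathrm{OPT}$, the guarantee is $1.83\cdot\mathrm{OPT}$.

Two ingredients go into Theorem 2. The load that the second schedule must keep in reserve depends on the unknown final value of $Y$, so we design a placement rule that protects all load levels at once. The two schedules may also drift far apart. We therefore compare them only through the last jobs before a hypothetical failure, obtain one linear inequality for each such job, and refute the system with explicit multipliers.

Our ratio does not go below the deterministic lower bound, so we do not prove that randomization strictly helps for large $m$. We do obtain a narrow alternative. For $m=8192$, where the bound of [14] is attained, either randomization strictly helps or the optimal deterministic ratio lies in $[1.887111,\,1.89375]$.

### 1.2 Preliminaries

An instance is a sequence of $n$ jobs with sizes $p_1,\dots,p_n>0$, and $\mathrm{OPT}$ is its optimal makespan. *Time $t$* is the moment after job $t$ has been assigned. The average load at time $t$ is $L_t=\frac1m\sum_{j\le t}p_j$.

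A randomized algorithm is *$c$-competitive* if its expected makespan is at most $c\cdot\mathrm{OPT}$ on every instance. The instance is fixed in advance, that is, the adversary is oblivious.

We use only three facts about the optimum: $L_n\le\mathrm{OPT}$, every job has size at most $\mathrm{OPT}$, and at most $m$ jobs are larger than $\mathrm{OPT}/2$.

Throughout, $m\ge2000$ and
$$A=2.43,\qquad B=0.6,\qquad h=\frac Am,\qquad k=\Big\lceil\frac{B}{h}\Big\rceil=\Big\lceil\frac{20m}{81}\Big\rceil,\qquad r=\Big\lfloor\frac{2m}5\Big\rfloor .$$
Note that $k\le m/4$ and $h(1-\frac1k)\le \frac Bk\le h$.

### 1.3 Related Work

**Deterministic algorithms.** Bartal, Fiat, Karloff and Vohra [3] were the first to obtain a ratio bounded away from $2$. Improvements by Karger, Phillips and Torng [10] and Albers [1] led to the algorithm of Fleischer and Wahl [6]. These algorithms keep some machines lightly loaded. Their analyses trace a failure back to the last jobs that filled the machines and exhibit $m+1$ large jobs. We borrow this strategy, and our notion of a supported level plays the role of the flat/steep test in [6]. The best lower bounds are $1.88$ by Rudin [11] and, recently, $1.887111$ by Xiao and Tan [14].

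**Randomized algorithms.** The optimal ratio for $m=2$ is $4/3$ [3], and Seiden [12] gave algorithms for small $m$. The lower bound $e/(e-1)$ for large $m$ is due to Chen, van Vliet and Woeginger [4] and to Sgall [13]. An improvement by $1/715$, due to Lin, is reported in [8].

The closest work to ours is that of Albers [2]. Her $1.916$-competitive algorithm also chooses between two deterministic schedules, one of which observes the other, and we owe this architecture to her. The use of plain List Scheduling as one of the two schedules, the linear budget, the placement rule and the analysis are new here. Albers also showed that the three facts of Section 1.2 cannot certify a deterministic ratio below $1.917$.

## 2 Extending Graham's List Scheduling

The *list schedule* assigns every job to a currently least loaded machine. Let $Y_t$ be the average load of its $k$ least loaded machines at time $t$, so that $0\le Y_t\le L_t$. We define the *cap*
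$$T_t=A\,L_t-B\,Y_t .$$

**Observation 3.** *The makespan of the list schedule is at most $Y_n+\mathrm{OPT}$. The cap is nondecreasing in $t$, and $T_n\le A\cdot\mathrm{OPT}-BY_n$.*

*Proof.* Every job starts at the current minimum load, which is at most $Y_n$, and has size at most $\mathrm{OPT}$.

A job of size $p$ raises $AL_t$ by $hp$. It raises the sum of the $k$ smallest loads by at most $p$, and so raises $BY_t$ by at most $Bp/k\le hp$. The last claim follows from $L_n\le \mathrm{OPT}$. ∎

*Proof of Theorem 1, assuming Theorem 2.* Follow the list schedule with probability $3/8$, and the algorithm of Theorem 2 with probability $5/8$. The expected makespan is at most
$$\tfrac38\,(\mathrm{OPT}+Y_n)+\tfrac58\,(2.43\,\mathrm{OPT}-0.6\,Y_n)=1.89375\,\mathrm{OPT}.$$
The running time is addressed in Section 3.2. ∎

## 3 A Schedule that Complements the List Schedule

This section proves Theorem 2. Unless the list schedule is named explicitly, all loads refer to the schedule constructed here.

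### 3.1 Preparation for the Algorithm

We would like to stack jobs on loaded machines whenever the cap allows it. Doing so without restraint is dangerous. It can fill some machines with small jobs and leave the others nearly empty, after which large jobs flatten the schedule. We therefore allow a machine to pass a level only if enough other machines follow not too far below it.

A job of size $p$ placed on a machine of load $\ell$ *crosses* the levels $z\in[\ell,\ell+p)$.

**Definition 4.** A level $z$ is *supported* if at least $r$ machines have load at most $z$, and the $r$ most loaded of these have average load at least $0.45z$.

**Definition 5.** A machine is *admissible* for job $t$ if, after placing job $t$ on it, its load is at most $T_{t-1}$ and every level crossed by job $t$ is supported.

### 3.2 The Algorithm

> **Algorithm 1.** The assignment of job $t$.
> 1. If some machine is admissible for job $t$, assign the job to any such machine.
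> 2. Otherwise, assign it to a least loaded machine.
> 3. Add job $t$ to a simulated list schedule and compute $T_t$.

The set of machines with load at most $z$ changes only when $z$ passes a machine load. Admissibility can therefore be tested in polynomial time.

### 3.3 Analysis of Algorithm 1

Suppose that Theorem 2 fails on some instance. Scale the instance so that $\mathrm{OPT}=1$, and put
$$y=Y_n,\qquad \theta=A-1-By,\qquad q=\max\{\tfrac12,\ 0.55\,\theta\}.$$
Then $\theta\ge0.83$, all caps are at most $1+\theta$, and some job $t^*$ brings a machine above $1+\theta$. We call a machine *low* if its load is at most $\theta$, and *high* otherwise. Its *overshoot* is its load minus $\theta$.

Job $t^*$ was assigned in Step 2, so it went to a least loaded machine. Since $p_{t^*}\le1$, all machines were already high. The minimum load is at most $1$, so $\theta<1$ and $p_{t^*}>\theta>\frac12$.

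Each machine received exactly one job crossing $\theta$, and did so before time $t^*$. At most $m$ jobs are larger than $\frac12$, so **some job of size at most $\frac12$ crosses $\theta$**.

**The last crossing jobs.** We first find a time at which the remaining low machines are not too far below $\theta$.

**Lemma 6.** *There are a time $t_0$ and a number $s\in\{1,\dots,r\}$ with the following properties.*

1. *At time $t_0$ exactly $s$ machines are low, and their average load is at least $\theta-q$.*
2. *Either $s=r$, or job $t_0+1$ crosses $\theta$ and has size at most $\frac12$.*

*Proof.* Let $j$ be a job of size at most $\frac12$ that crosses $\theta$.

Suppose that $j$ was assigned in Step 2. Then all loads exceed $\theta-\frac12$ from time $j-1$ on. If at most $r$ machines are low at time $j-1$, take $t_0=j-1$. Otherwise, let $t_0$ be the first time at which exactly $r$ machines are low.

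Suppose that $j$ was assigned in Step 1. Then $\theta$ is supported at time $j$. Let $t_0\ge j$ be the first time from then on with exactly $r$ low machines. The level $\theta$ stays supported until $t_0$, for the following reasons.

- A job that does not cross $\theta$ can only increase the loads of low machines.
- A crossing job assigned in Step 1 preserves support by definition.
- A crossing job assigned in Step 2 removes a least loaded one from more than $r$ low machines.

Hence the low machines have average load at least $0.45\theta\ge\theta-q$ at time $t_0$. ∎

After time $t_0$, exactly $s$ further jobs cross $\theta$. Each leaves fewer than $r$ low machines, so each is assigned in Step 2. It follows that the average load of the remaining low machines never decreases, and so stays at least $\theta-q$.

Denote these jobs by $t_{r-s+1}<\dots<t_r$. Call their indices $b\in\{r-s+1,\dots,r\}$ *real*, and put $\pi_b=p_{t_b}$ for these. If $s<r$, we pad the list with *placeholders*: for $1\le b\le r-s$, put $t_b=t_0+1$ and $\pi_b=q$. By Lemma 6, the following holds for every $b\in\{1,\dots,r\}$:

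- job $t_b$ has no admissible machine, and $p_{t_b}\le\pi_b\le1$;
- exactly $\min\{s,\,r-b+1\}$ machines are low at time $t_b-1$.

Let $H$ be the set of the $m-s$ machines that are high at time $t_0$, and put
$$i_b=\min\{r,\ m-r-b+1\}.$$
At time $t_b-1$, let $\Delta_b$ be the $i_b$-th largest overshoot in $H$, and let $mW_b$ be the total overshoot in $H$. All machines end up high and the total load is at most $m$. Therefore
$$W_b\le1-\theta\le0.17. \tag{1}$$

**The last crossing jobs are large.** The next lemma shows that the support condition is not what prevents these jobs from being stacked.

**Lemma 7.** *For every $b$, we have $\pi_b>T_{t_b-1}-\theta-\Delta_b$.*

*Proof.* Suppose not. Sort $H$ by nonincreasing load at time $t_b-1$, and place job $t_b$ tentatively on the $i_b$-th machine. Its new load is at most $T_{t_b-1}\le 1+\theta$. We show that every crossed level is supported. The machine is then admissible, which is a contradiction.

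A crossed level has the form $z=\theta+x$ with $0<x<1$. Let $N$ be the number of machines of $H$ whose load is at most $z$ after the placement. They include the $m-s-i_b$ machines after the chosen one. By the definition of $i_b$,
$$N+\min\{s,\,r-b+1\}\ \ge\ \min\{m-r,\ 2r-s\}\ \ge\ r. \tag{2}$$

We also have $N\ge m-2r\ge0.2m$. By (1), at most $0.17m/x$ machines of $H$ were above $z$ before the placement, so $N\ge(0.6-0.17/x)m-1$.

Put $\varphi=0.087+0.9x<1$. We claim that $N\ge\varphi r$. For $x\le0.425$, this follows from $\varphi r\le0.1878m$. On $[0.425,1]$, the function $0.17/x+0.4\varphi$ is convex, and its values at the endpoints are $0.5878$ and $0.5648$. Hence $N\ge0.4\varphi m+0.0122m-1\ge\varphi r$.

Select $\min\{N,r\}$ of these $N$ machines. Complete them to $r$ machines with the most loaded low machines, which is possible by (2). All selected machines have load at most $z$, and their average load is at least $\theta-q+q\varphi$.

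If $q=\frac12$, this equals $\theta-0.4565+0.45x$, which is at least $0.45z$ because $\theta\ge0.83$. If $q=0.55\theta\ge\frac12$, it equals $0.45\theta+q\varphi\ge0.45z$. Thus $z$ is supported. ∎

**The cap is large.** We now locate the same jobs in the list schedule. Let $\eta$ be the $k$-th smallest final load of the list schedule, and put $\delta=\eta-y\ge0$.

For a real index $b$, let $d_b$ be the length of the part of job $t_b$ that lies below height $\eta$ in the list schedule. For a placeholder put $d_b=\pi_b$, and for $b>r$ put $d_b=0$. Thus $0\le d_b\le\pi_b$ for $b\le r$. Finally, put
$$v=1-\theta-\frac1m\sum_{b=1}^r(\pi_b-q).$$

**Lemma 8.** *We have $W_r\le v$ and*
$$\frac1m\sum_{b=1}^r(\pi_b-d_b)\le1-y-\tfrac34\delta. \tag{3}$$
*Moreover, for every $b$,*
$$T_{t_b-1}-\theta\ \ge\ 1-B\delta-Av+AW_b-h\sum_{c=b}^r\pi_c+\frac Bk\sum_{c=b}^{b+k-1}d_c. \tag{4}$$

*Proof.* Let $\sum'$ denote a sum restricted to real indices. At time $t_b-1$, the machines of $H$ carry load $(m-s)\theta+mW_b$. The other machines carry at least $s(\theta-q)+\sum'_{c<b}\pi_c$. Since $\sum_{c=1}^r(\pi_c-q)=\sum'_c\pi_c-sq$, we obtain
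$$L_{t_b-1}\ge1-v+W_b-\frac1m{\sum_{c\ge b}}'\pi_c. \tag{5}$$
For $b=r$, this gives $1\ge L_{t_r}\ge1-v+W_r$, and so $W_r\le v$.

In the final list schedule, the total free space below height $\eta$ is $k\delta$. The total load above $\eta$ is therefore
$$mL_n-m\eta+k\delta\le m(1-y)-(m-k)\delta .$$
This load includes $\pi_b-d_b$ for every real $b$. As $k\le m/4$, inequality (3) follows.

At time $t_b-1$, the $k$ least loaded machines of the list schedule have load at most $\eta$. Their free space below $\eta$ is thus $k(\eta-Y_{t_b-1})$, and no set of at most $k$ machines has more. The jobs with real indices in $\{b,\dots,b+k-1\}$ are still to come and go to at most $k$ machines. Hence
$$y-Y_{t_b-1}\ge-\delta+\frac1k{\sum_{b\le c<b+k}}'d_c. \tag{6}$$

Substitute (5) and (6) into the identity
$$T_t-\theta=1-A(1-L_t)+B(y-Y_t).$$
This gives (4) with both sums restricted to real indices. Including the placeholders can only decrease the right-hand side, because they have $d_c=\pi_c$ and $B/k\le h$. ∎

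Lemmas 7 and 8 give one linear inequality for each $b\in\{1,\dots,r\}$:
$$\pi_b+h\sum_{c=b}^r\pi_c-\frac Bk\sum_{c=b}^{b+k-1}d_c\ \ge\ 1-B\delta-Av-(\Delta_b-AW_b). \tag{7}$$

### 3.4 Combining the Inequalities

It remains to show that the inequalities (7) cannot all hold. Put $R=2A/5=0.972$, so that $R-h\le rh\le R$.

**Definition 9.** Let $\beta\in[0.45,0.6]$, and let $\lambda\colon[0,R]\to[0,1]$ be nonincreasing. Put $\Gamma(x)=\int_0^x\lambda$, with $\Gamma(x)=0$ for $x<0$. The pair $(\beta,\lambda)$ is *suitable* if $\Gamma(R)\le0.903$ and, for all $x\in[0,R]$,
$$\lambda(x)+\Gamma(x)\le1+\beta,\qquad\lambda(x)+\Gamma(x-B)\le1 .$$

Fix a suitable pair. Put $\lambda_b=\lambda(bh)$ and $\Gamma_b=h\sum_{c=1}^b\lambda_c$, with $\Gamma_b=0$ for $b\le0$. Since $\lambda$ is nonincreasing, $\Gamma_b\le\Gamma(bh)$. Using also $kh\ge B$, we have
$$\lambda_b+\Gamma_b\le1+\beta,\qquad\lambda_b+\Gamma_{b-k}\le1,\qquad\Gamma(R)-2h\le\Gamma_r\le0.903. \tag{8}$$

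The terms $\Delta_b$ in (7) reflect that small jobs can be kept off the machines of $H$ by raising those machines. The next lemma shows that the volume needed to raise them pays for this effect.

**Lemma 10.** $\displaystyle h\sum_{b=1}^r\lambda_b(\Delta_b-AW_b)\le(1-\Gamma_r)Av.$

*Proof.* Put $\Phi_0=0$, $\Phi_b=\max_{c\le b}\Delta_c$ and $f_c=\Phi_c-\Phi_{c-1}\ge0$. For every $x\in(\Phi_{c-1},\Phi_c]$, at least $i_c$ machines of $H$ have overshoot at least $x$ from time $t_c-1$ on. Integrating over $x$ gives $AW_b\ge\sum_{c\le b}h\,i_cf_c$. On the other hand, $\Delta_b\le\sum_{c\le b}f_c$.

Write $g_c=\Gamma_r-\Gamma_{c-1}$ and $\kappa=1-\Gamma_r\ge0.097$. The left-hand side of the lemma is then at most
$$\sum_{c=1}^r(1-h\,i_c)\,g_cf_c .$$

We claim that $g_c/(g_c+\kappa)\le h\,i_c$. We check this for both terms in the definition of $i_c$. First, $g_c\le\Gamma_r$ implies $g_c/(g_c+\kappa)\le\Gamma_r\le hr$. Second, the AM–GM inequality gives
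$$\frac{g_c}{g_c+\kappa}-g_c=1+\kappa-\frac{\kappa}{g_c+\kappa}-(g_c+\kappa)\le(1-\sqrt\kappa)^2<0.486\le h(m-2r).$$
Together with $g_c\le h(r-c+1)$, this yields $g_c/(g_c+\kappa)\le h(m-r-c+1)$.

The claim is equivalent to $(1-h\,i_c)g_c\le\kappa h\,i_c$. The sum is therefore at most $\kappa\sum_ch\,i_cf_c\le\kappa AW_r\le\kappa Av$. ∎

**Lemma 11.** *Every suitable pair satisfies*
$$A(1-\theta)+\beta A(1-y)+Rq\ \ge\ \Gamma(R)-3h. \tag{9}$$

*Proof.* Multiply (7) by $h\lambda_b$ and sum over $b$. By Lemma 10, the right-hand side is at least $\Gamma_r-B\delta-Av$. The left-hand side equals
$$h\sum_{b=1}^r(\lambda_b+\Gamma_b)\pi_b-\frac Bk\sum_{b=1}^r(\Gamma_b-\Gamma_{b-k})d_b .$$

Replacing $B/k$ by $h$ changes this expression by at most $\frac hk\cdot r\cdot kh\le h$. By (8), the left-hand side is thus at most
$$h+h\sum_{b=1}^r\Big[(\lambda_b+\Gamma_b)(\pi_b-d_b)+(\lambda_b+\Gamma_{b-k})d_b\Big]\le h+h\sum_{b=1}^r\pi_b+\beta h\sum_{b=1}^r(\pi_b-d_b).$$

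By the definition of $v$, we have $h\sum_b\pi_b+Av=A(1-\theta)+hrq$. Using (3), we obtain
$$h+A(1-\theta)+hrq+\beta A(1-y)\ \ge\ \Gamma_r+\big(\tfrac34\beta A-B\big)\delta .$$
The coefficient of $\delta$ is positive because $\beta\ge0.45$. Now (9) follows from $hr\le R$ and $\Gamma_r\ge\Gamma(R)-2h$. ∎

*Proof of Theorem 2.* We exhibit a suitable pair that violates (9). Since $m\ge2000$, we have $3h\le0.003645$. By the definition of $\theta$, we have $B(1-y)=\theta-0.83$.

**Case 1: $\theta\le10/11$.** Here $q=\frac12$. Take $\beta=0.6$ and $\lambda(x)=1-(x-0.6)^+$, where $a^+=\max\{a,0\}$. Then $\Gamma(x)=x-\frac12\big((x-0.6)^+\big)^2$.

The sum $\lambda+\Gamma$ equals $1+x$ for $x\le0.6$ and $1.6-\frac12(x-0.6)^2$ afterwards, so it is at most $1.6$. Moreover, $\Gamma(x-0.6)\le(x-0.6)^+$, and $\Gamma(R)=0.902808$. The pair is therefore suitable.

The left-hand side of (9) equals $2.43\cdot0.17+0.486=0.8991$. The right-hand side is at least $0.899163$, a contradiction.

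**Case 2: $\theta>10/11$.** Here $q=0.55\theta$. Take $\beta=0.45$ and $\lambda(x)=\min\{1,e^{0.45-x}\}$. Then $\Gamma(x)=x$ for $x\le0.45$ and $\Gamma(x)=1.45-e^{0.45-x}$ afterwards, so $\lambda+\Gamma\le1.45$.

On $[0.6,R]$, we have $\lambda(x)+\Gamma(x-0.6)\le e^{0.45-x}+x-0.6$. This function is convex and less than $1$ at both endpoints, since $e^{-0.522}<0.5934$. Finally, $\Gamma(R)=1.45-e^{-0.522}\in(0.8566,\,0.857)$. The pair is therefore suitable.

The left-hand side of (9) equals
$$2.43(1-\theta)+1.8225(\theta-0.83)+0.5346\,\theta=0.917325-0.0729\,\theta<0.8511 .$$
The right-hand side exceeds $0.8529$, again a contradiction. ∎

## 4 Conclusion and Outlook

We have lowered the randomized competitive ratio for many identical machines from $1.916$ to $1.89375$. The gain over the deterministic ratio of [6] grows from $0.004$ to $0.026$, and a single random choice still suffices.

The main open question is whether randomization strictly helps for large $m$. An improvement of $0.007$ in Theorem 1, or in the deterministic lower bound for some $m\ge2000$, would establish such a separation. Our analysis leaves one resource unused: Section 3 never exploits that the list schedule chooses a least loaded machine. Theorem 2 therefore holds with any other online schedule as the reference. A reference that resists becoming flat, without becoming expensive, might close the gap.

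It also remains open to extend the bound to fewer than $2000$ machines, and to decide whether a budget of this kind can be shared among several scenarios in the model of [5].
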